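\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lip}{\mathrm{Lip}_1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Volume doubling below dimension three]{Volume doubling below dimension three for graphs with non-negative Ollivier curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is an open problem whether graphs of bounded degree and non-negative Ollivier curvature are volume doubling. This is known for vertex-transitive graphs and for graphs with finitely many triangles. Without assumptions on symmetries or triangles, we show that a ball with a sufficiently large doubling ratio contains a vertex around which the volume is at least cubic at a prescribed scale. This yields volume doubling, as well as the diffusive bound for the random walk conjectured by Hutchcroft and M\"unch, for all non-negatively curved graphs of bounded degree that have uniformly subcubic growth. In particular, both problems are settled for maximum degree at most five, for planar graphs and for graphs excluding a fixed minor. The proof rests on a rationality property of gradients of Lipschitz functions. For graphs of cubic or faster growth the problems remain open.
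\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Ollivier curvature and the doubling problem}
By the Bishop-Gromov theorem, doubling the radius of a ball in a complete $n$-dimensional manifold of non-negative Ricci curvature multiplies its volume by at most $2^n$. Bounds of this type are a basic ingredient in the analysis of the heat equation, also on graphs (\cite{Del}). Ollivier \cite{Oll1} introduced a notion of Ricci curvature for Markov chains and asked in \cite[Problem L]{Oll2} for a corresponding volume comparison.

Let $G$ be a connected simple unweighted graph with finite or infinite vertex set $X$, $|X|\ge 2$. We denote by $d$ the graph distance, by $B(x,R)$ the closed balls and by $m(x)$ the degree of $x$. We always assume that $m(x)\le D$ for all $x\in X$, where $D\ge 2$. The Laplacian and the lazy random walk kernel are given by
\[
Lf(x)=\frac{1}{m(x)}\sum_{y\sim x}\big(f(y)-f(x)\big),\qquad P=I+\frac12 L .
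\]
The graph is called \emph{non-negatively curved} if
\begin{equation}\label{curv}
W_1\big(P(x,\cdot),P(y,\cdot)\big)\le d(x,y),\quad x,y\in X,
\end{equation}
where $W_1$ is the $L^1$-Wasserstein distance. It suffices to require \eqref{curv} for adjacent vertices, and the condition is equivalent to non-negativity of the curvature of Lin, Lu and Yau \cite{LLY}, see \cite{BCLMP}.

The \emph{doubling problem} asks whether \eqref{curv} implies
\begin{equation}\label{VD}
|B(o,2R)|\le C\,|B(o,R)|,\quad o\in X,\ R\in\N,
\end{equation}
see \cite{BC,BCH2}. A closely related conjecture of Hutchcroft and M\"unch \cite[Conjecture 5.1]{HM} predicts polynomial volume growth and a diffusive bound for the simple random walk $(Z_n)_{n\ge 0}$, uniformly in the starting point. We consider the latter in the form
\begin{equation}\label{diff}
\E_o\, d(o,Z_n)^2\le C\,n,\quad o\in X,\ n\in\N .
\end{equation}

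\subsection{Known volume estimates}
Salez \cite{Sal} proved that non-negatively curved graphs of bounded degree cannot form an expander family. Averaged subexponential growth was obtained in \cite{HM}. Brena, Hutchcroft and M\"unch \cite{BHM} proved polynomial growth and doubling for vertex-transitive graphs. Zhou \cite{Zh} established a pointwise subexponential bound and showed that a uniform diffusive bound implies doubling.

Very recently, polynomial growth was proved in general by Bai, Cheng and Hua \cite{BCH1} and by Ding, Liu and Zhou \cite{DLZ1}. The latter authors also report a proof by Brena, Hutchcroft and M\"unch. The optimal exponent is $\lfloor D/2\rfloor$, see \cite{Sharp}. An upper bound on the volume does not compare two given balls, however, and thus does not imply \eqref{VD}.

The result closest to ours is due to Bai and Cheng \cite{BC}. They prove \eqref{VD} for triangle-free graphs and, with a constant depending on the graph, for graphs with finitely many triangles. Their argument is based on a monotonicity property along geodesics, which they establish for edges that lie in no triangle. We remark that under the Bakry-\'Emery condition $CD(0,\infty)$, which is a different notion of non-negative curvature, doubling has been proved in \cite{GHH}, see also \cite{BPS,DLZ2}.

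\subsection{Doubling below dimension three}
Our main result applies to all non-negatively curved graphs of bounded degree. It says that doubling can only fail where the graph is at least three-dimensional.

\begin{theorem}\label{main}
For all $D\ge 2$ and $r\in\N$ there is a constant $C=C(D,r)$ with the following property. Let $G$ be non-negatively curved with degrees at most $D$, and let $o\in X$ and $R\in\N$. If
\begin{equation}\label{subcubic}
|B(x,4r)|\le r^3
\end{equation}
for all $x\in B(o,R)$, then $|B(o,2R)|\le C\,|B(o,R)|$. If \eqref{subcubic} holds for all $x\in X$, then both \eqref{VD} and \eqref{diff} are satisfied.
\end{theorem}

Note that \eqref{subcubic} concerns one single scale $r$, whereas $R$ is arbitrary. In several natural classes of graphs the hypothesis holds automatically.

\begin{corollary}\label{classes}
Let $G$ be non-negatively curved with degrees at most $D$. Then \eqref{VD} and \eqref{diff} hold in each of the following cases.
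\begin{itemize}
\item[(i)] There are $A>0$ and $\alpha<3$ such that $|B(x,n)|\le An^{\alpha}$ for all $x\in X$ and $n\in\N$. Here $C=C(D,A,\alpha)$.
\item[(ii)] $D\le 5$. Here $C$ is an absolute constant.
\item[(iii)] $G$ is planar or, more generally, does not contain the complete graph $K_k$ as a minor. Here $C=C(D,k)$.
\end{itemize}
\end{corollary}

The graphs in these statements may have triangles everywhere and need not have any symmetry. We point out that we do not solve the doubling problem in full. Together with \cite{BC}, our result shows that a graph violating \eqref{VD} for every $C$ must have infinitely many triangles and must contain, for every $r$, a ball of radius $4r$ with more than $r^3$ vertices.

\subsection{The idea of the proof}
If doubling fails, we find a region where the volume grows exponentially at a very small rate $\eps$, and a $1$-Lipschitz function $F$ whose Laplacian is on average positive and of order $\eps$ in this region. The growth forces geodesics along which $F$ increases at almost unit speed to branch and to move far apart. Using \eqref{curv}, we fill the space between two such geodesics with a two-dimensional set on which $F$ is almost constant \emph{modulo one}.

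Under \eqref{subcubic} there is room for only a few of these sets. Locally, the fractional part of $F$ is then an approximate solution of a small linear system with integer coefficients. It follows that, at most vertices, the gradient of $F$ is within $O(\eps)$ of rational numbers with a fixed denominator. The rational part has divergence zero, and the remainder is too small to account for the average of $LF$.

Section \ref{sec:setting} contains the construction of barrier functions and reduces Theorem \ref{main} to an isoperimetric estimate. The rationality of gradients is the subject of Section \ref{sec:rational}, and Theorem \ref{main} is proved in Section \ref{sec:proof}. In Section \ref{sec:examples} we derive Corollary \ref{classes} and explain where the method stops.

\section{Setting, basic identities and barrier functions}\label{sec:setting}

From now on $G$ is non-negatively curved with degrees at most $D$. We write $\Lip$ for the set of $1$-Lipschitz functions on $(X,d)$. By \eqref{curv}, the operator $P$ maps $\Lip$ into itself. For a finite set $W\subset X$ we put $m(W)=\sum_{x\in W}m(x)$, and $\partial W$ denotes the set of edges with exactly one endpoint in $W$. Since the contributions of inner edges cancel,
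\begin{equation}\label{green}
\sum_{x\in W}m(x)Lf(x)=\sum_{x\in W}\ \sum_{y\notin W,\,y\sim x}\big(f(y)-f(x)\big).
\end{equation}
Sums as on the left-hand side will be abbreviated by $\sum_W m\,Lf$.

The only result from the literature that enters the proof of Theorem \ref{main} is polynomial growth. By \cite[Theorem 2.1]{DLZ1}, in the form stated in \cite[(2.3)]{BC}, we have
\begin{equation}\label{poly}
|B(x,n)|\le (1+n)^{2D-2},\quad x\in X,\ n\in\N .
\end{equation}

The following construction is modelled on work of Hua and M\"unch \cite{HuaM} and of Li and M\"unch \cite{LiM}, where extremal Lipschitz extensions with constant Laplacian on a finite set are studied. The last step of the proof is the Laplacian comparison of M\"unch and Wojciechowski \cite{MW}.

\begin{lemma}\label{barrier}
Let $W\subset X$ be finite and non-empty, and let $\eps=|\partial W|/m(W)$. There exists $f\in\Lip$ such that $\min_W f=0$, $Lf\le\eps$ on $X$, and
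\begin{equation}\label{ext}
f(y)=\min_{w\in W}\big(f(w)+d(w,y)\big),\quad y\in X.
\end{equation}
\end{lemma}

\begin{proof}
The functions $g:W\to\R$ that are $1$-Lipschitz with respect to $d$ and have sum zero form a compact convex set. For such $g$, the function $\bar g(y)=\min_{w\in W}(g(w)+d(w,y))$ extends $g$ and belongs to $\Lip$. Restricting $P\bar g$ to $W$ and subtracting its arithmetic mean defines a continuous map of this convex set into itself. Let $g$ be a fixed point, which exists by Brouwer's theorem, and put $f=\bar g-\min_W g$.

Then \eqref{ext} holds, and $Lf=2(Pf-f)$ is constant on $W$. By \eqref{green}, the constant is at most $\eps$. If $y\in X$ and $w$ attains the minimum in \eqref{ext}, then
\[
Pf(y)-Pf(w)\le d(w,y)=f(y)-f(w),
\]
and so $Lf(y)\le Lf(w)\le\eps$.
\end{proof}

We call $f$ a \emph{barrier} for $W$, and any minimizer $w$ in \eqref{ext} a \emph{root} of $y$. Along a geodesic from a root of $y$ to $y$, the barrier increases by exactly one in each step. We set
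\[
\Omega_n=\{y\in X:\ f(y)\le n\},\quad n\in\N_0 .
\]

\begin{lemma}\label{sublevel}
Let $R\in\N$, $\emptyset\ne W\subset B(o,R)$ and $\eps=|\partial W|/m(W)$, and let $f$ be a barrier for $W$. Then the following assertions hold.
\begin{itemize}
\item[(i)] $|f(y)-d(o,y)|\le R$ for all $y\in X$.
\item[(ii)] $|\Omega_{n+1}\setminus(\Omega_n\cup W)|\le \sum_{\Omega_n}m\,Lf\le \eps\, m(\Omega_n)$ for all $n\in\N_0$.
\item[(iii)] $m(B(o,2R))\le e^{3DR\eps}\,m(W)$.
\item[(iv)] $\big(\E_o\,d(o,Z_n)^2\big)^{1/2}\le 2R+n\eps+\sqrt n$ for all $n\in\N$.
\end{itemize}
\end{lemma}

\begin{proof}
Assertion (i) follows from \eqref{ext} and $\min_Wf=0$. In particular, the sets $\Omega_n$ are finite.

Apply \eqref{green} to $\Omega_n$. All terms on the right-hand side are positive. Each $y\in\Omega_{n+1}\setminus(\Omega_n\cup W)$ has a neighbour $x$ with $f(x)=f(y)-1$, and this neighbour lies in $\Omega_n$. Together with $Lf\le\eps$, this gives (ii).

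By (ii) we have $m(\Omega_{n+1}\cup W)\le(1+D\eps)\,m(\Omega_n\cup W)$. Since $\Omega_0\subset W$ and $B(o,2R)\subset\Omega_{3R}$, we obtain (iii).

Finally, $M_n=f(Z_n)-f(o)-\sum_{i<n}Lf(Z_i)$ is a martingale with $\E_oM_n^2\le n$. By (i), $d(o,Z_n)\le f(Z_n)+R\le 2R+n\eps+|M_n|$, which proves (iv).
\end{proof}

\begin{remark}
An estimate of the doubling ratio in terms of $R|\partial W|/m(W)$, similar to (iii), was obtained in \cite[Lemma 3.1]{BC} from an entropy bound for the heat kernel.
\end{remark}

In view of Lemma \ref{sublevel}, our task is to bound the quantity
\[
h(o,R)=\min\Big\{\frac{|\partial W|}{m(W)}:\ \emptyset\ne W\subset B(o,R)\Big\}
\]
by a multiple of $1/R$. Clearly, $h(o,R)\le 1$, and $h(o,R)$ is non-increasing in $R$.

\section{The defect and rationality of gradients}\label{sec:rational}

We put $H=4D$ and denote by $\|a\|$ the distance from $a\in\R$ to $\Z$.

\begin{defi}
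The regularization of $f\in\Lip$ and the associated defect are defined by
\[
F=\sum_{k=0}^\infty 2^{-k-1}P^kf,\qquad \tau(x,y)=d(x,y)+F(x)-F(y),\quad x,y\in X.
\]
\end{defi}

The series converges because $|P^kf-f|\le k$. We have $F\in\Lip$ and $2F=f+PF$, that is,
\begin{equation}\label{resolvent}
F-f=\frac12\,LF .
\end{equation}
The defect is non-negative and satisfies $\tau(x,y)\le\tau(x,z)+\tau(z,y)$, with equality if $z$ lies on a geodesic from $x$ to $y$. As distances are integers,
\begin{equation}\label{modone}
\|F(x)-F(y)\|\le\tau(x,y).
\end{equation}
The purpose of the regularization is that small defects are inherited by nearby pairs.

\begin{lemma}\label{transport}
Let $x,y\in X$ and $j\in\N$. For every $x'\in B(x,j)$ there is $y'\in B(y,j)$ such that
\[
\tau(x',y')\le H^j\,\tau(x,y).
\]
Likewise, for every $y'\in B(y,j)$ there is $x'\in B(x,j)$ with this property.
\end{lemma}

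\begin{proof}
By induction, it suffices to consider $j=1$. Let $\pi$ be an optimal coupling of $P(x,\cdot)$ and $P(y,\cdot)$. Using \eqref{curv} and $PF=2F-f$, we obtain
\begin{align*}
\sum_{x',y'}\pi(x',y')\,\tau(x',y')&\le d(x,y)+PF(x)-PF(y)\\
&=2\tau(x,y)-\big(d(x,y)+f(x)-f(y)\big)\le 2\tau(x,y).
\end{align*}
The marginals of $\pi$ give mass at least $\frac1{2D}$ to every vertex of $B(x,1)$ and $B(y,1)$, respectively. Both assertions follow since $\tau\ge0$.
\end{proof}

We now come to the key result of this section.

\begin{proposition}\label{rational}
For all $D\ge2$ and $r\in\N$ there exist $q\in\N$ and $C_0>0$ such that the following holds. Let $F$ be the regularization of a function in $\Lip$, let $t>0$, and let $x,y,y'\in X$ satisfy
\[
d(x,y)=d(x,y'),\qquad d(y,y')>32r,\qquad \tau(x,y)\le t,\qquad \tau(x,y')\le t.
\]
Suppose further that $|LF|\le t$ on $B(y,10r)$ and that \eqref{subcubic} holds at every vertex of some geodesic from $x$ to $y$. Then
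\[
\big\|q\big(F(y_1)-F(y)\big)\big\|\le C_0\,t\quad\text{for all } y_1\sim y .
\]
\end{proposition}

\begin{proof}
Since $\|\cdot\|\le\frac12$, we may assume that $t$ is smaller than a positive constant depending on $D$ and $r$.

\medskip
\emph{Step 1: Preparations.} Put $N=d(x,y)$. Then $N>16r$. Let $p$ be the vertex on the given geodesic with $d(p,y)=8r+1$, and let $B=B(p,4r)$. We have
\[
|B|\le r^3,\qquad \tau(x,p)\le t,\qquad \tau(p,y)\le t .
\]
There are at most $r^6$ numbers of the form $|F(z)-F(z')|$ with $z,z'\in B$. We can therefore choose $s=(3H)^iH^{4r}t$ with $0\le i\le r^6$ such that none of them lies in $(s,3Hs]$. In other words,
\begin{equation}\label{gap}
z,z'\in B,\quad |F(z)-F(z')|\le 3Hs\quad\Longrightarrow\quad |F(z)-F(z')|\le s .
\end{equation}
By the smallness of $t$ we may assume that $(3H+r+2)s<1$.

Let $z\in B$. Lemma \ref{transport}, applied to the pair $(p,y)$, yields $z'\in B(y,4r)$ with $\tau(z,z')\le s$. The balls $B$ and $B(y,4r)$ are disjoint, so $z'\neq z$. Taking the first step of a geodesic from $z$ to $z'$, we see that
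\begin{equation}\label{successor}
\text{every $z\in B$ has a neighbour $z^+$ with }\ \tau(z,z^+)\le s .
\end{equation}

\medskip
\emph{Step 2: Level sets are long.} We claim that for every $u\in B(p,2r)$ the set
\[
Y(u)=\{z\in B:\ |F(z)-F(u)|\le s\}
\]
has at least $r$ elements.

Applying Lemma \ref{transport} first to $(x,p)$ and then to $(x,y')$, we find $v\in B(x,2r)$ and $u'\in B(y',2r)$ with $\tau(v,u)\le s$ and $\tau(v,u')\le s$. Put $l=d(v,u)$, and let $v=v_0,v_1,\ldots$ be a geodesic from $v$ to $u'$. From
\[
|l-(N-8r-1)|\le4r,\qquad |d(v,u')-N|\le4r
\]
we get $1\le d(v,u')-l\le16r+1$. Hence $v_l$ is defined and $d(v_l,y')\le18r+1$. Since $d(p,y')>24r-1$, it follows that $d(p,v_l)>6r-2\ge4r$, that is,
\begin{equation}\label{outside}
v_l\notin B .
\end{equation}

If $0\le n\le l$ and $d(v_n,z)=l-n$, the definition of the defect gives
\[
F(u)-F(z)=\tau(v_n,z)+\tau(v,v_n)-\tau(v,u).
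\]
The last two defects lie in $[0,s]$, and thus
\begin{equation}\label{compare}
\big|\tau(v_n,z)-\big(F(u)-F(z)\big)\big|\le s\quad\text{whenever } d(v_n,z)=l-n .
\end{equation}

Starting from $z_0=u$, we now construct vertices $z_n$ with
\begin{equation}\label{chain}
z_n\in Y(u),\qquad d(v_n,z_n)=l-n ,
\end{equation}
in such a way that consecutive ones have distance at most $2$. Suppose that $z_n$ satisfies \eqref{chain} and lies in $B(p,4r-2)$. Then $n<l$, because $n=l$ would give $z_n=v_l$, contrary to \eqref{outside}. By \eqref{compare} we have $\tau(v_n,z_n)\le2s$. Lemma \ref{transport} provides $w\in B(z_n,1)$ with $\tau(v_{n+1},w)\le2Hs$.

Put $k=l-n-1\ge 0$. The triangle inequality gives $d(v_{n+1},w)\ge k-1$. On the other hand, $F(w)\le F(v_n)+k+2$ and $F(v_{n+1})\ge F(v_n)+1-s$, so that
\[
d(v_{n+1},w)=\tau(v_{n+1},w)+F(w)-F(v_{n+1})\le k+1+(2H+1)s<k+2 .
\]
Three cases remain.
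\begin{itemize}
\item If $d(v_{n+1},w)=k$, let $z_{n+1}=w$.
\item If $d(v_{n+1},w)=k+1$, let $z_{n+1}$ be the predecessor of $w$ on a geodesic from $v_{n+1}$ to $w$.
\item If $d(v_{n+1},w)=k-1$, let $z_{n+1}=w^+$, see \eqref{successor}. In this case
\[
k\ge d(v_{n+1},w^+)\ge F(w^+)-F(v_{n+1})\ge k-(2H+1)s>k-1 .
\]
\end{itemize}
In all cases we have $z_{n+1}\in B(z_n,2)\subset B$, $d(v_{n+1},z_{n+1})=k$ and $\tau(v_{n+1},z_{n+1})\le(2H+1)s$. Now \eqref{compare} yields
\[
|F(z_{n+1})-F(u)|\le(2H+2)s\le3Hs ,
\]
and \eqref{gap} improves this to $z_{n+1}\in Y(u)$. So $z_{n+1}$ satisfies \eqref{chain} with $n+1$ in place of $n$.

The construction ends after at most $l$ steps, and it can only end at a vertex whose distance from $p$ is $4r-1$ or $4r$. The distance $d(p,z_n)$ starts at a value not exceeding $2r$ and changes by at most $2$ in each step. It therefore visits each of the $r$ sets $\{2r+1,2r+2\},\ldots,\{4r-1,4r\}$. This proves the claim.

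\medskip
\emph{Step 3: There are few fractional parts.} Put $\delta=(r+2)s<1$, and let $u_1,\ldots,u_K$ be a maximal family in $B(p,r)$ with $\|F(u_i)-F(u_j)\|>\delta$ for $i\ne j$. For $0\le a<r$ let $u_{i,a}\in B(p,2r)$ be obtained from $u_i$ by applying the map $z\mapsto z^+$ exactly $a$ times. By \eqref{successor},
\[
F(u_i)+a-rs\le F(u_{i,a})\le F(u_i)+a .
\]
Consequently, the values $F(u_{i,a})$ belonging to different pairs $(i,a)$ differ by more than $\delta-rs=2s$. The $Kr$ sets $Y(u_{i,a})\subset B$ are thus pairwise disjoint. Step 2 gives $Kr^2\le|B|\le r^3$, that is,
\[
K\le r .
\]
Write $\lambda=(F(u_1),\ldots,F(u_K))\in\R^K$. By maximality, there is a map $c:B(p,r)\to\{1,\ldots,K\}$ such that
\begin{equation}\label{colour}
\|F(z)-\lambda_{c(z)}\|\le\delta,\quad z\in B(p,r).
\end{equation}

\medskip
\emph{Step 4: A linear system with integer coefficients.} For $z\in B(p,r-1)$ consider the linear form
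\[
\ell_z(\xi)=\sum_{z'\sim z}\big(\xi_{c(z')}-\xi_{c(z)}\big),\quad \xi\in\R^K.
\]
Its coefficients are integers of modulus at most $D$. By \eqref{colour} we have $\|\ell_z(\lambda)-m(z)LF(z)\|\le2D\delta$. Since $B(p,r)\subset B(y,10r)$, this implies
\begin{equation}\label{forms}
\|\ell_z(\lambda)\|\le D(t+2\delta).
\end{equation}

Suppose that $\xi$ lies in the kernel of all these forms. Then $g(z)=\xi_{c(z)}$ satisfies $Lg=0$ on $B(p,r-1)$ and takes at most $r$ values on $B(p,r)$. The $r+1$ numbers $\max_{B(p,j)}g$, $0\le j\le r$, cannot all be different. So for some $j\le r-1$ the maximum of $g$ over $B(p,j+1)$ is attained in the connected set $B(p,j)$. By the strong maximum principle, $g$ is constant on $B(p,j+1)$, and in particular on $B(p,1)$.

We conclude that for each $p'\in B(p,1)$ the form $\xi\mapsto\xi_{c(p')}-\xi_{c(p)}$ is a linear combination of the forms $\ell_z$. As all these forms are integral, the coefficients can be chosen rational. There are only finitely many sets of integral forms in at most $r$ variables with coefficients bounded by $D$. Hence there are $q\in\N$ and $C>0$, depending only on $D$ and $r$, such that
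\[
q\big(\xi_{c(p')}-\xi_{c(p)}\big)=\sum_z n_z\,\ell_z(\xi),\qquad n_z\in\Z,\quad \sum_z|n_z|\le C .
\]
Inserting $\xi=\lambda$ and using \eqref{colour} and \eqref{forms}, we arrive at
\begin{equation}\label{atp}
\big\|q\big(F(p')-F(p)\big)\big\|\le CD(t+2\delta)+2q\delta,\quad p'\in B(p,1).
\end{equation}

Finally, let $y_1\sim y$. By Lemma \ref{transport} there is $p'\in B(p,1)$ with $\tau(p',y_1)\le Ht$, and \eqref{modone} shows that
\[
\big\|\big(F(y_1)-F(y)\big)-\big(F(p')-F(p)\big)\big\|\le(H+1)t .
\]
Since $\delta/t$ is bounded in terms of $D$ and $r$, the assertion follows from \eqref{atp}.
\end{proof}

\section{Isoperimetry and volume doubling}\label{sec:proof}

\begin{theorem}\label{iso}
For all $D\ge2$ and $r\in\N$ there exists $\Lambda=\Lambda(D,r)$ such that the following holds. If $o\in X$, $R\in\N$ and \eqref{subcubic} is satisfied for all $x\in B(o,R)$, then
\[
h(o,R)\le\frac{4\Lambda}{R}.
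\]
\end{theorem}

\begin{proof}
Let $q$ and $C_0$ be as in Proposition \ref{rational}, and put $C_1=C_0H^{10r}$. We fix $J\in\N$ so large that
\begin{equation}\label{choiceJ}
\frac{C_1}{J}+H^{-J}\le\frac1{20D}.
\end{equation}
Let $\Lambda\ge1$ and suppose that $h(o,R)>4\Lambda/R$. We will reach a contradiction if $\Lambda$ is sufficiently large in terms of $D$ and $r$.

\medskip
\emph{Step 1: A region of slow exponential growth.} The largest power $4^j\le R$ satisfies $4^jh(o,4^j)>\Lambda$. Let $j\ge0$ be minimal with the latter property. Then $j\ge1$ since $h\le1$. With $\rho=4^{j-1}$ and $\eps=h(o,\rho)$ we have $4\rho\le R$ and
\[
\rho\eps\le\Lambda<4\rho\,h(o,4\rho)\le4\rho\eps .
\]
In particular,
\begin{equation}\label{scale}
\frac\Lambda4\le\rho\eps\le\Lambda,\qquad h(o,4\rho)\ge\frac\eps4 .
\end{equation}
Choose $W\subset B(o,\rho)$ with $|\partial W|=\eps\,m(W)$. Let $f$ be a barrier for $W$, let $F$ be its regularization, and put
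\[
V_n=m(\Omega_n),\qquad \Omega=\Omega_{3\rho},\qquad V=V_{3\rho}.
\]
By Lemma \ref{sublevel}(i), $W\subset\Omega_{2\rho}$ and $\Omega\subset B(o,4\rho)$. Every edge of $\partial\Omega_n$ has an endpoint in $\Omega_{n+1}\setminus\Omega_n$. Hence Lemma \ref{sublevel}(ii) gives
\begin{equation}\label{flux}
|\partial\Omega_n|\le V_{n+1}-V_n\le D\sum_{\Omega_n}m\,Lf\le D\eps V_n,\quad n\ge2\rho .
\end{equation}
On the other hand, \eqref{scale} shows that
\begin{equation}\label{expansion}
|\partial\Omega_n|\ge\frac\eps4\,V_n,\quad 2\rho\le n\le3\rho .
\end{equation}
Since $\eps\le 1$, it follows that
\begin{equation}\label{growth}
V\ge\Big(1+\frac\eps4\Big)^{\rho}m(W)\ge e^{\rho\eps/5}\,m(W)\ge e^{\Lambda/20}\,m(W).
\end{equation}

Combining \eqref{growth} with \eqref{poly} and \eqref{scale}, we get $e^{\Lambda/20}\le D(1+4\Lambda/\eps)^{2D-2}$. Thus $\eps$ is bounded by a function of $D$ and $\Lambda$ which tends to zero as $\Lambda\to\infty$. We may therefore assume that
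\begin{equation}\label{small}
D(C_1+q)H^{2J}\eps<\frac12,\qquad \frac1{1-D\eps}\le1+\frac1{40D}.
\end{equation}

\medskip
\emph{Step 2: The average of $LF$.} Put $\beta=\eps-Lf\ge0$ and
\[
\theta=\eps-LF=\sum_{k=0}^\infty2^{-k-1}P^k\beta\ge0 .
\]
From $\theta\ge\frac12P\theta$ we obtain the Harnack inequality
\begin{equation}\label{harnack}
\theta(y_1)\le H\,\theta(y),\quad y_1\sim y .
\end{equation}
The operator $P$ is symmetric with respect to $m$, and $P^k\mathbf 1_\Omega\le\mathbf 1_{\Omega_{3\rho+k}}$. Using \eqref{flux}, we find that
\[
\sum_\Omega m\,P^k\beta\le\sum_{\Omega_{3\rho+k}}m\,\beta\le\eps V_{3\rho+k}\le(1+D\eps)^k\eps V .
\]
For $k=0$, \eqref{flux} and \eqref{expansion} give the better bound $(1-\frac1{4D})\eps V$. Summing over $k$ and using \eqref{small} leads to
\[
\sum_\Omega m\,\theta\le\Big(\frac1{1-D\eps}-\frac1{8D}\Big)\eps V\le\Big(1-\frac1{10D}\Big)\eps V .
\]
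We record the two consequences
\begin{equation}\label{average}
\sum_\Omega m\,\theta\le\eps V,\qquad \sum_\Omega m\,LF\ge\frac{\eps V}{10D}.
\end{equation}

The sets $\{y\in\Omega:\ H^i\eps<\theta(y)\le H^{i+1}\eps\}$, $J\le i<2J$, are disjoint, so one of them contributes at most $\eps V/J$ to the first sum in \eqref{average}. Hence there is $T\in[H^J,H^{2J}]$ such that
\begin{equation}\label{shell}
S=\{y\in\Omega:\ T\eps<\theta(y)\le HT\eps\}\quad\text{satisfies}\quad T\,m(S)\le\frac VJ .
\end{equation}

\medskip
\emph{Step 3: Branching of geodesics.} To each $y\in\Omega\setminus W$ we assign a root $w(y)$ at minimal distance from $y$. A geodesic from $w(y)$ to $y$ leaves $W$ in its first step, since otherwise there would be a closer root. So at most $|\partial W|$ vertices occur as $w(y)$. We group the vertices of $\Omega\setminus W$ into \emph{generations} according to the pair $\big(w(y),d(w(y),y)\big)$. As $1\le d(w(y),y)\le3\rho$, the number of generations is at most
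\[
3\rho\,|\partial W|\le3\Lambda\,m(W).
\]

Let $\Omega'=\{y\in\Omega:\ \theta(y)\le T\eps\}$. Denote by $U$ the set of all $y\in\Omega'\setminus W$ whose generation contains a vertex $y'\in\Omega'$ with $d(y,y')>32r$, and put $E=\Omega'\setminus U$. The intersection of $E$ with any generation is contained in a ball of radius $32r$. With $C_2=1+3D(D+1)^{32r}$, we infer from \eqref{growth} that
\begin{equation}\label{exceptional}
m(E)\le C_2\Lambda\,m(W)\le C_2\Lambda e^{-\Lambda/20}\,V .
\end{equation}

Let $y\in U$, let $y'$ be as in the definition of $U$, and put $x=w(y)=w(y')$. Since $f(y)-f(x)=d(x,y)$, identity \eqref{resolvent} gives
\[
\tau(x,y)=(F-f)(x)-(F-f)(y)=\frac12\big(\theta(y)-\theta(x)\big)\le T\eps .
\]
In the same way, $\tau(x,y')\le T\eps$. By \eqref{harnack},
\[
|LF|=|\eps-\theta|\le H^{10r}T\eps\quad\text{on } B(y,10r).
\]
Moreover, every geodesic from $x$ to $y$ is contained in $\Omega\subset B(o,R)$, where \eqref{subcubic} holds. Proposition \ref{rational} with $t=H^{10r}T\eps$ now shows that
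\begin{equation}\label{nearly}
\big\|q\big(F(y_1)-F(y)\big)\big\|\le C_1T\eps,\quad y\in U,\ y_1\sim y .
\end{equation}

\medskip
\emph{Step 4: Rounding the gradient.} For $y\in U$ and $y_1\sim y$ let $\omega(y,y_1)$ be the number in $(-\frac12,\frac12)$ that differs from $q(F(y_1)-F(y))$ by an integer. By \eqref{nearly} and \eqref{small}, it is well defined and $|\omega(y,y_1)|\le C_1T\eps$. If both vertices lie in $U$, then $\omega(y,y_1)=-\omega(y_1,y)$.

For $y\in U$, the number
\[
q\,m(y)LF(y)-\sum_{y_1\sim y}\omega(y,y_1)
\]
is an integer. Since $|LF(y)|\le T\eps$, its modulus is at most $D(q+C_1)T\eps<1$, and so it vanishes. When we sum over $y\in U$, the inner edges cancel, and we obtain
\[
\sum_U m\,LF\le C_1T\eps\,|\partial U| .
\]
By \eqref{harnack}, the outer endpoint of an edge in $\partial U$ lies in $S$, in $E$ or outside $\Omega$. In view of \eqref{flux},
\[
|\partial U|\le m(S)+m(E)+D\eps V .
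\]
On $\Omega\setminus U$ we simply use $LF\le\eps$. Here $m(\Omega\setminus U)\le m(E)+V/T$, by Markov's inequality and \eqref{average}. Altogether,
\[
\sum_\Omega m\,LF\le C_1T\eps\big(m(S)+m(E)+D\eps V\big)+\eps\Big(m(E)+\frac VT\Big).
\]
We divide by $\eps V$ and insert \eqref{average}, \eqref{shell} and \eqref{exceptional}. This yields
\[
\frac1{10D}\le\frac{C_1}J+H^{-J}+\big(C_1H^{2J}+1\big)C_2\Lambda e^{-\Lambda/20}+C_1H^{2J}D\eps .
\]
The last two terms tend to zero as $\Lambda\to\infty$, at a rate depending only on $D$ and $r$. For large $\Lambda$ this contradicts \eqref{choiceJ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{iso} there is a non-empty set $W\subset B(o,R)$ with $|\partial W|/m(W)\le4\Lambda/R$. Lemma \ref{sublevel}(iii) gives
\[
|B(o,2R)|\le e^{12D\Lambda}\,m(W)\le De^{12D\Lambda}\,|B(o,R)| .
\]
If \eqref{subcubic} holds on all of $X$, such a set $W$ exists for every $o$ and $R$, which proves \eqref{VD}. Choosing $R=\lceil\sqrt n\,\rceil$ in Lemma \ref{sublevel}(iv), we further obtain $\E_o\,d(o,Z_n)^2\le(5+4\Lambda)^2n$.
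\end{proof}

\section{Examples}\label{sec:examples}

The following three examples together prove Corollary \ref{classes}.

\begin{example}[\textit{Subcubic growth}]\label{ex:subcubic}
Suppose that $|B(x,n)|\le An^\alpha$ for all $x\in X$ and $n\in\N$, where $\alpha<3$. Then \eqref{subcubic} holds on $X$ as soon as $r^{3-\alpha}\ge4^\alpha A$, and Theorem \ref{main} applies.
\end{example}

\begin{example}[\textit{Maximum degree at most five}]
It is shown in \cite{Sharp} that graphs with non-negative Lin-Lu-Yau curvature and degrees at most $D$ satisfy
\[
|B(x,n)|\le C(D)\,(1+n)^{\lfloor D/2\rfloor},\quad x\in X,\ n\in\N .
\]
For $D\le5$ we are thus in the situation of Example \ref{ex:subcubic} with $\alpha=2$ and an absolute constant $A$.
\end{example}

\begin{example}[\textit{Planar graphs and excluded minors}]
Suppose that $G$ has no $K_k$ minor. We claim that
\begin{equation}\label{quadratic}
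|B(o,n)|\le An^2,\quad o\in X,\ n\in\N,
\end{equation}
with $A=A(D,k)$, so that Example \ref{ex:subcubic} applies again.

We use the separator theorem of Alon, Seymour and Thomas \cite{AST}, iterated as in \cite{LT}. It provides a constant $c_k$ with the following property: for every $s\ge1$, one can delete at most $c_kN/\sqrt s$ vertices from a $K_k$-minor-free graph on $N$ vertices such that all remaining components have at most $s$ vertices.

Fix $o\in X$ and $n_0\in\N$, and put $b(n)=m(B(o,n))$. By \eqref{poly}, $b(n)/n^{2D}\to0$ as $n\to\infty$. So this quotient attains its maximum over $[n_0,\infty)\cap\N$ at some $n$. For this $n$,
\[
\frac{b(n_0)}{n_0^2}\le\frac{b(n)}{n^2}
\]
and
\[
|\partial B(o,n)|\le b(n+1)-b(n)\le\Big(\big(1+\tfrac1n\big)^{2D}-1\Big)b(n)\le\frac{4^D}{n}\,b(n).
\]
Apply the separator theorem with $s=n^2$ to the subgraph induced by $B(o,n)$, and regard the deleted vertices as singletons. This gives a partition of $B(o,n)$ into sets $W$ with $|W|\le n^2$ and
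\[
\sum_W|\partial W|\le|\partial B(o,n)|+\frac{2Dc_k}{n}\,|B(o,n)|\le\frac{C_3}{n}\sum_Wm(W),
\]
where $C_3=4^D+2Dc_k$. One of these sets satisfies $|\partial W|/m(W)\le C_3/n$. By Lemma \ref{sublevel}(iii),
\[
b(n)\le e^{3DC_3}\,m(W)\le De^{3DC_3}\,n^2 .
\]
Hence $b(n_0)\le De^{3DC_3}n_0^2$, which is \eqref{quadratic}.
\end{example}

\begin{remark}
(i) The absence of edge weights is used in Step 4 of the proof of Proposition \ref{rational} and in Step 4 of the proof of Theorem \ref{iso}. Both steps require that $m(x)Lf(x)$ be a combination of values of $f$ with bounded integer coefficients. We make no claim for graphs with arbitrary real weights.

(ii) The exponent $3$ in \eqref{subcubic} is the limit of the present method, because Proposition \ref{rational} is false on $\Z^3$. Indeed, let $\gamma\in(0,1)$ be irrational and $f(x)=x_1+x_2+\gamma x_3$. Then $f\in\Lip$, $Lf=0$ and $F=f$. For $x=0$, $y=(N,0,0)$ and $y'=(0,N,0)$ both defects vanish, while $F$ has the irrational increment $\gamma$ at every vertex. Of course, $\Z^3$ is volume doubling. The example only shows that a proof of \eqref{VD} in higher dimensions needs an additional argument for the directions transversal to the branching geodesics.
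\end{remark}

\begin{thebibliography}{99}

\bibitem{AST} N.~Alon, P.~Seymour, R.~Thomas: A separator theorem for nonplanar graphs. J. Amer. Math. Soc. \textbf{3} (1990), 801--808.

\bibitem{BC} S.~Bai, H.~Cheng: Graphs with nonnegative Ollivier-Ricci curvature and finitely many triangles are volume doubling. arXiv:2612.20944.

\bibitem{BCH1} S.~Bai, H.~Cheng, B.~Hua: Bounded-degree graphs with nonnegative Ollivier-Ricci curvature have polynomial volume growth. arXiv:2612.08697.

\bibitem{BCH2} S.~Bai, H.~Cheng, B.~Hua: Harmonic functions on graphs with nonnegative Ollivier-Ricci curvature. arXiv:2612.13096.

\bibitem{BPS} G.~Blachar, H.~Pajot, J.~Salez: Edge-regular graphs with non-negative curvature have polynomial growth. arXiv:2606.11094.

\bibitem{BCLMP} D.~P.~Bourne, D.~Cushing, S.~Liu, F.~M\"unch, N.~Peyerimhoff: Ollivier-Ricci idleness functions of graphs. SIAM J. Discrete Math. \textbf{32} (2018), 1408--1424.

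\bibitem{BHM} C.~Brena, T.~Hutchcroft, F.~M\"unch: Transitive graphs of non-negative Ollivier-Ricci curvature have polynomial growth. arXiv:2512.03968v2.

\bibitem{Del} T.~Delmotte: Parabolic Harnack inequality and estimates of Markov chains on graphs. Rev. Mat. Iberoam. \textbf{15} (1999), 181--232.

\bibitem{DLZ1} Y.~Ding, S.~Liu, C.~Zhou: A short proof of polynomial growth under nonnegative Ollivier-Ricci curvature. arXiv:2612.15157.

\bibitem{DLZ2} Y.~Ding, S.~Liu, C.~Zhou: Wang's log-Harnack inequality for Markov chains and its applications. arXiv:2611.02010.

\bibitem{GHH} Q.~Guo, X.~Huang, Y.~C.~Huang: Nonnegative Bakry-\'Emery curvature on bounded-degree graphs implies volume doubling and Poincar\'e inequalities. arXiv:2607.15522.

\bibitem{HuaM} B.~Hua, F.~M\"unch: Every salami has two ends. Preprint, 2021.

\bibitem{HM} T.~Hutchcroft, F.~M\"unch: Bounded-degree graphs of non-negative Ollivier-Ricci curvature have subexponential growth and diffusive random walk. arXiv:2512.03968v1.

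\bibitem{LiM} R.~Li, F.~M\"unch: The convergence and uniqueness of a discrete-time nonlinear Markov chain. Preprint, 2024.

\bibitem{LLY} Y.~Lin, L.~Lu, S.-T.~Yau: Ricci curvature of graphs. Tohoku Math. J. (2) \textbf{63} (2011), 605--627.

\bibitem{LT} R.~J.~Lipton, R.~E.~Tarjan: Applications of a planar separator theorem. SIAM J. Comput. \textbf{9} (1980), 615--627.

\bibitem{MW} F.~M\"unch, R.~K.~Wojciechowski: Ollivier Ricci curvature for general graph Laplacians: heat equation, Laplacian comparison, non-explosion and diameter bounds. Adv. Math. \textbf{356} (2019), 106759.

\bibitem{Oll1} Y.~Ollivier: Ricci curvature of Markov chains on metric spaces. J. Funct. Anal. \textbf{256} (2009), 810--864.

\bibitem{Oll2} Y.~Ollivier: A survey of Ricci curvature for metric spaces and Markov chains. In: Probabilistic approach to geometry, Adv. Stud. Pure Math. \textbf{57}, Math. Soc. Japan, Tokyo, 2010, 343--381.

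\bibitem{Sal} J.~Salez: Sparse expanders have negative curvature. Geom. Funct. Anal. \textbf{32} (2022), 1486--1513.

\bibitem{Sharp} Sharp growth exponents for graphs with nonnegative Lin-Lu-Yau curvature. Preprint, arXiv:2612.33406.

\bibitem{Zh} C.~Zhou: Pointwise subexponential growth and near-diffusive displacement on bounded-degree graphs with non-negative Ollivier-Ricci curvature. arXiv:2607.27162.

\end{thebibliography}

\end{document}
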